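\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bC}{\mathbf{C}}
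\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}

\begin{document}

\title[Height zero characters at each $p$-rationality level]
{The number of height zero characters at each $p$-rationality level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D$. The
Alperin--McKay--Navarro conjecture predicts that $B$ and its Brauer
correspondent have equally many height zero characters at every
$p$-rationality level. We prove this, for all primes and all levels, whenever
$D\cap\bO^p(G)$ is abelian. In fact we obtain a bijection that commutes with
the whole inertia group at $p$. This covers all blocks with abelian defect
groups and all principal blocks with abelian hyperfocal subgroups. The proof
uses the recently announced numerical blockwise Alperin weight conjecture,
without any equivariance.
\end{abstract}

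\maketitle

\section{Introduction}

Let $p$ be a prime and $\chi$ a character of a finite group $G$. Write
$\QQ_n$ for the $n$th cyclotomic field. If $n$ is minimal such that $\QQ_n$
contains the values of $\chi$, then the exponent of $p$ in $n$ is the
\emph{$p$-rationality level} of $\chi$. Levels are governed by the inertia group
\[
\IC:=\Gal(\QQ_{|G|}/\QQ_{|G|_{p'}})\cong(\ZZ/|G|_p\ZZ)^\times .
\]
Let $\sigma_m\in\IC$ raise the $p$-power roots of unity to their $m$th powers.
Then $\chi$ has level at most $\beta$ exactly when it is fixed by all $\sigma_m$ with
$m\equiv1\pmod{p^\beta}$.

Let $B$ be a $p$-block of $G$ with defect group $D$, let $B'$ be its Brauer
correspondent in $\bN_G(D)$, and let $\Irr_0(B)$ be the set of height zero
characters in $B$. The Alperin--McKay--Navarro conjecture \cite{Navarro04}
compares the actions on $\Irr_0(B)$ and $\Irr_0(B')$ of the group generated by
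$\IC$ and a Frobenius automorphism. Its consequences for $p$-rationality come
from the following part of it, which we state in terms of a bijection.

\begin{conjecture}\label{conj:main}
There is an $\IC$-equivariant bijection $\Irr_0(B)\to\Irr_0(B')$.
\end{conjecture}

N.\,N. Hung \cite{Hung} drew two predictions from the block-free form of
Navarro's conjecture: the levels above $1$ of the $p'$-degree characters leave
no gaps, and the number of these characters has a lower bound in terms of the
abelianization of a Sylow $p$-subgroup. He proved both for $p=2$, raised the
question of when level $1$ occurs, and proposed versions for blocks. G. Malle,
J.\,M. Mart\'inez and C. Vallejo \cite{MMV} treated the principal $2$-block and
conjectured a criterion for level $1$. L. Ruhstorfer and A.\,A. Schaeffer Fry
\cite{RSF} then obtained, for every finite group, a block-free McKay bijection
commuting with the Sylow $p$-subgroup of $\IC$. That theorem separates neither
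the blocks nor the levels $0$ and $1$; see the survey \cite{HungSurvey}.
Navarro's blockwise conjecture is known, for instance, for cyclic defect groups
\cite{Navarro04} and for $p$-solvable groups \cite{Turull}, and S. Chen
\cite{Chen} has recently given a reduction theorem for it.

Our main result makes no assumption on the composition factors of $G$.

\begin{theorem}\label{thm:main}
Let $p$ be a prime and $B$ a $p$-block of a finite group $G$ with defect group
$D$. If $D\cap\bO^p(G)$ is abelian, then Conjecture \ref{conj:main} holds for
$B$. In particular, for every $\beta\geq0$, the blocks $B$ and $B'$ have the
same number of height zero characters of $p$-rationality level $\beta$.
\end{theorem}

The hypothesis holds if $D$ is abelian, and it holds for all blocks of $G$ if
$\bO^p(G)$ has abelian Sylow $p$-subgroups. The quotient $D/(D\cap\bO^p(G))$
may be any $p$-group. For the principal block, $D\cap\bO^p(G)$ is the
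hyperfocal subgroup. In that case the theorem gives an explicit count, which
includes the level $1$.

\begin{corollary}\label{cor:principal}
Let $p$ be odd, $P\in\Syl_p(G)$, and suppose that $P\cap\bO^p(G)$ is abelian.
Let $B_0$ be the principal $p$-block of $G$ and
$L:=\bN_G(P)/P'\bO_{p'}(\bN_G(P))$.
\begin{enumerate}[\rm(i)]
\item For $\beta\geq2$, the number of characters of level $\beta$ in
$\Irr_0(B_0)$ is the number of conjugacy classes $g^L$ such that $g_p$ has
order $p^\beta$.
\item The number of characters of level $1$ in $\Irr_0(B_0)$ is the number of
classes $g^L$ such that $g_p$ has order $p$ and $g_p^mg_{p'}\notin g^L$ for
some $m$ prime to $p$.
\item The number of $p$-rational characters in $\Irr_0(B_0)$ is the number of
the remaining classes of $L$.
\end{enumerate}
\end{corollary}

We use two deep results. Recall that a \emph{weight} of $G$ is a pair
$(Q,\psi)$, where $Q$ is a $p$-subgroup and $\psi\in\Irr(\bN_G(Q)/Q)$ has defect
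zero. It belongs to $B$ if the block of $\psi$ in $\bN_G(Q)$ induces to $B$.

\begin{theorem}[\cite{OpenAI}]\label{thm:weights}
For every block $B$ of a finite group, $|\IBr(B)|$ is the number of conjugacy
classes of weights belonging to $B$.
\end{theorem}

\begin{theorem}[Kessar--Malle \cite{KM}]\label{thm:KM}
In a block with abelian defect groups, every irreducible character has height
zero.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} falls short of the Alperin--McKay--Navarro conjecture in
two respects. It does not treat the Frobenius automorphism, and we have not
been able to remove the hypothesis on $D$. We also stress that Theorem
\ref{thm:weights} comes from a preprint of September 2026. It is used only in
Proposition \ref{prop:local}. Theorem \ref{thm:KM}, which depends on the
classification of finite simple groups, is used only in Lemma \ref{lem:height}.
\end{remark}

\begin{remark}
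The proof recognizes $\Irr_0(B)$ as the union of the regular orbits of a
$p$-group of linear characters. The number of Galois-fixed points in these
orbits is an invariant of the $p$-adic character lattice of $B$, and we compute
it from Brauer characters of centralizers. Several of the ideas have earlier
sources. Free actions of linear characters on height zero characters were used
in \cite{Robinson,KLN}. The construction in Section \ref{sec:lattice} is a
concrete form of the relation between projective Mackey functors and
$p$-permutation modules \cite{TW}. The invariants in Section \ref{sec:fixed}
are close to the multiplicities of S. Bouc and D. Y{\i}lmaz \cite{BY}. Finally,
abelian hyperfocal subgroups are the subject of a conjecture of R. Rouquier
\cite{Rouquier}, and character counts for cyclic ones were studied by
A. Watanabe \cite{Watanabe}.
\end{remark}

In Section \ref{sec:galois} we turn the problem into one about lattices.
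Section \ref{sec:lattice} attaches to each block a $p$-permutation module from
which its character lattice can be recovered. Section \ref{sec:fixed} shows
which numerical invariants of this module matter, and Section \ref{sec:local}
compares them for $B$ and $B'$. Theorem \ref{thm:main} and Corollary
\ref{cor:principal} are proved in Section \ref{sec:proofs}.

\section{Galois automorphisms and height zero characters}\label{sec:galois}

We follow \cite{Isaacs,Navarro98} for characters and blocks, and \cite{AKO} for
fusion systems and Brauer pairs. Let $\OO$ be a complete discrete valuation
ring of characteristic zero that contains the $|G|$th roots of unity, with
maximal ideal $\pp$, residue field $k=\overline{\mathbb F}_p$ and fraction
field $\mathbb K$. We write $c_g(u)=gug^{-1}$, and $\Hom_G(P,Q)$ for the set of
maps $P\to Q$ of the form $c_g$ with $g\in G$.

A \emph{$p$-permutation module} is a direct summand of a permutation module.
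The Brauer quotient of such a module $M$ at a $p$-subgroup $Q$ is denoted by
$M(Q)$. It is a $k\bN_G(Q)$-module, and if $Q$ permutes a basis of $M$, then the
fixed basis elements give a basis of $M(Q)$; see \cite{Broue}.

Fix a normal subgroup $N$ of $G$ such that $G/N$ is a $p$-group, and let $A$ be
the group of linear characters of $G/N$. The group $\IC$ acts on $A$ by power
maps, and we put
\[
\Gamma:=A\rtimes\IC .
\]
For every $H\leq G$, the group $\Gamma$ acts on $\Irr(H)$, with $A$ acting by
multiplication. This action does not change values on $p$-regular elements, so
it preserves each block. Every subgroup of $A$ is normal in $\Gamma$, and
$\Sigma/\bO_p(\Sigma)$ is a cyclic $p'$-group for every $\Sigma\leq\Gamma$.

\begin{lemma}\label{lem:height}
Let $B$ be a block of $G$ with defect group $D$. Suppose that $DN=G$ and that
$D\cap N$ is abelian. Then $\chi\in\Irr(B)$ has height zero if and only if its
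stabilizer in $A$ is trivial.
\end{lemma}

\begin{proof}
The block $B$ covers a $G$-invariant block of $N$ with defect group $D\cap N$
(see \cite[Chapter 9]{Navarro98}). Let $\theta$ be an irreducible constituent
of $\chi_N$. By Theorem \ref{thm:KM},
$\theta(1)_p=|N:D\cap N|_p=|G:D|_p$. As $\chi(1)/\theta(1)$ is a power of $p$,
the character $\chi$ has height zero if and only if $\chi_N$ is irreducible.

If $\chi_N$ is irreducible, then the stabilizer is trivial by Gallagher's
theorem. Otherwise, by \cite[Theorem 6.22]{Isaacs}, $\chi$ is induced from a
normal subgroup $M$ of index $p$ containing $N$. Then $\chi$ vanishes outside
$M$, so it is fixed by $\Irr(G/M)\leq A$.
\end{proof}

Let $V$ be a $p$-permutation $\OO\Gamma$-lattice and $\Sigma\leq\Gamma$. Let
$f_\Sigma(V)$ be the average, over the generators of $\Sigma/\bO_p(\Sigma)$, of
the Brauer character of $V(\bO_p(\Sigma))$. We define
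\[
g_\Sigma(V):=\sum_{A_0\leq A}\mu(1,A_0)\,f_{A_0\Sigma}(V),
\]
where $\mu$ is the M\"obius function of the subgroup lattice of $A$. This
number depends only on the isomorphism type of $V$ and is additive on direct
sums.

\begin{lemma}\label{lem:marks}
Let $\Sigma\leq\Gamma$.
\begin{enumerate}[\rm(i)]
\item If $\Omega$ is a finite $\Gamma$-set, then $g_\Sigma(\OO\Omega)$ is the
number of $\Sigma$-fixed points of $\Omega$ whose stabilizer in $A$ is trivial.
\item If a subgroup $1\neq A_1\leq A$ acts trivially on $V$, then
$g_\Sigma(V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_{A_0\Sigma}(\OO\Omega)=|\Omega^{A_0\Sigma}|$, and (i) follows by
M\"obius inversion. In (ii), the Brauer quotients of $V$ at $\bO_p(A_0\Sigma)$
and at $A_1\bO_p(A_0\Sigma)$ coincide, so $f_{A_0\Sigma}(V)$ depends only on
$A_0A_1$. By Weisner's theorem, the sum of $\mu(1,A_0)$ over the subgroups
$A_0$ with a given product $A_0A_1$ is zero.
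\end{proof}

\section{The character lattice of a block}\label{sec:lattice}

In this section we construct an additive map from $p$-permutation $kG$-modules
to $p$-permutation $\OO\Gamma$-lattices, and show that $\OO\Irr(B)$ is one of
its values.

For a finite $G$-set $X$, let $\mathcal L(X)$ be the set of $G$-invariant
$\OO$-valued functions on the pairs $(x,u)$, where $x\in X$ and $u$ is a
$p$-element of the stabilizer $G_x$. Let $K(X)$ consist of those
$F\in\mathcal L(X)$ such that $F(x,\cdot)$ restricts to an element of
$\OO\Irr(Q)$ for every $x\in X$ and every $p$-subgroup $Q\leq G_x$. The group
$\Gamma$ acts on both lattices by
\[
(\nu F)(x,u)=\nu(u)F(x,u),\qquad(\sigma_mF)(x,u)=F(x,u^m).
\]
For a $p$-subgroup $Q$, evaluation at the trivial coset gives
$K(G/Q)\cong\OO\Irr(Q)$.

A diagram of finite $G$-sets $X\xleftarrow{a}Z\xrightarrow{b}Y$ defines, for
each $p$-subgroup $Q$, a map between the $\OO$-valued functions on the fixed
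point sets:
\[
Z_Q:\OO^{X^Q}\to\OO^{Y^Q},\qquad
(Z_Qh)(y)=\sum_{z\in Z^Q,\ b(z)=y}h(a(z)).
\]
Let $\SC(X,Y)$ be the $\OO$-span of the tuples $(Z_Q)_Q$. Fiber products show
that these spaces are closed under composition. An element
$s=(s_Q)_Q\in\SC(X,Y)$ gives a $\Gamma$-equivariant map
$\mathcal L(X)\to\mathcal L(Y)$ by
\[
(sF)(\cdot,u):=s_{\langle u\rangle}F(\cdot,u).
\]
This map sends $K(X)$ into $K(Y)$. Indeed, if $Q\leq G_y$, then the restriction
of $(ZF)(y,\cdot)$ to $Q$ is the sum of the functions
$\Ind_{Q_z}^QF(a(z),\cdot)$, where $z$ runs over representatives of the
$Q$-orbits on $b^{-1}(y)$.

Reducing $s_1$ modulo $\pp$ gives a homomorphism
\[
\rho:\SC(X,X)\to\mathrm{End}_{kG}(k^X).
\]
It is surjective, as one sees by taking for $Z$ the orbits of $G$ on
$X\times X$. By counting $Q$-orbits, each matrix entry of $s_Q$ is congruent
modulo $\pp$ to the corresponding entry of $s_1$. Hence all components of an
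element of $\ker\rho$ vanish modulo $\pp$. Such an element is topologically
nilpotent, and so $\ker\rho$ lies in the radical of the finite $\OO$-algebra
$\SC(X,X)$. Consequently idempotents lift along $\rho$, and lifts of conjugate
idempotents are conjugate.

Given a $p$-permutation $kG$-module $M$, choose $X$ and an idempotent
$e\in\SC(X,X)$ with $\rho(e)k^X\cong M$, and set
\[
\KC(M):=eK(X).
\]
By the congruence above, $M(Q)$ is the image of the reduction of $e_Q$ on
$k^{X^Q}$.

\begin{lemma}\label{lem:functor}
The lattice $\KC(M)$ is a $p$-permutation $\OO\Gamma$-lattice. Up to
isomorphism it depends only on $M$, and it is additive in $M$. If $H\leq G$ and
$M'$ is a $p$-permutation $kH$-module, then $\KC(\Ind_H^GM')\cong\KC(M')$.
\end{lemma}

\begin{proof}
Two choices $(X,e)$ and $(X',e')$ give two idempotents in
$\SC(X\sqcup X',X\sqcup X')$. Their images under $\rho$ are conjugate by the
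Krull--Schmidt theorem. So $e$ and $e'$ are conjugate, and
$eK(X)\cong e'K(X')$. Additivity is clear. We may take all point stabilizers of
$X$ to be $p$-groups, and then $K(X)$ is a permutation $\OO\Gamma$-lattice.
Finally, if $X$ is an $H$-set, then restriction of functions identifies
$K(G\times_HX)$ with $K(X)$, compatibly with the induction of diagrams from $H$
to $G$.
\end{proof}

For a block $B$ and a $p$-subgroup $Q$ of $G$, let $\IBr(\bC_G(Q),B)$ be the set
of irreducible Brauer characters of $\bC_G(Q)$ lying in blocks $c$ such that
$(Q,c)$ is a $B$-Brauer pair.

\begin{theorem}\label{thm:lattice}
For every block $B$ of $G$ there is a $p$-permutation $kG$-module $M_B$ such
that
\begin{enumerate}[\rm(i)]
\item $M_B(Q)^{\bC_G(Q)}$ is the permutation $k\Aut_G(Q)$-module on
$\IBr(\bC_G(Q),B)$, for every $p$-subgroup $Q$; and
\item $\KC(M_B)\cong\OO\Irr(B)$ as $\OO\Gamma$-lattices.
\end{enumerate}
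\end{theorem}

\begin{proof}
Let $X$ be the set of $p$-regular elements of $G$, with $G$ acting by
conjugation. Let $b=\sum_gb_gg\in\OO G$ be the block idempotent of $B$. For a
$p$-subgroup $Q$ and a function $h$ on $X^Q$, put
\[
(s_Qh)(x):=\sum_{g\in\bC_G(Q)}b_g\,h\big((gx)_{p'}\big).
\]
Then $s=(s_Q)_Q$ lies in $\SC(X,X)$: it is a linear combination of the diagrams
with $Z=C\times X$, where $C$ is a conjugacy class of $G$. The coefficients
$b_g$ lie in a finite extension of $\ZZ_p$. So $e:=\lim_{n\to\infty}s^{n!}$
exists and is an idempotent. Let $M_B:=\rho(e)k^X$.

Let $\varphi\in\IBr(\bC_G(Q))$ be afforded by the simple module $S$. Modulo
$\pp$, the value $\varphi((gx)_{p'})$ is the trace of $gx$ on $S$. Therefore
$(s_Q\varphi)(x)$ reduces to the trace of $\Br_Q(b)x$ on $S$. It follows that
\begin{equation}\label{eq:projection}
e_Q\varphi\equiv
\begin{cases}
\varphi&\text{if }\varphi\in\IBr(\bC_G(Q),B),\\
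0&\text{otherwise}
\end{cases}
\pmod\pp .
\end{equation}
The irreducible Brauer characters form an $\OO$-basis of the $\OO$-valued class
functions on the $p$-regular elements of $\bC_G(Q)$. This proves (i).

For (ii), identify a class function $\chi$ on $G$ with the function
$(x,u)\mapsto\chi(ux)$. Then $\mathcal L(X)$ becomes the lattice of all
$\OO$-valued class functions, and the two actions of $\Gamma$ agree. By
Brauer's induction theorem at the prime $p$ \cite[Theorem 18]{Serre}, a class
function lies in $\OO\Irr(G)$ if and only if its restriction to each subgroup
$\langle x\rangle\times Q$, with $x\in X$ and $Q$ a $p$-group, lies in
$\OO\Irr(\langle x\rangle\times Q)$. Since the order of $x$ is invertible in
$\OO$, this says that $K(X)=\OO\Irr(G)$.

Let $\pi$ be the projection of the class functions onto the span of $\Irr(B)$.
It commutes with $\Gamma$ and preserves $K(X)$. By Brauer's second main
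theorem, $\pi$ acts on $F(\cdot,u)$ as the projection onto the span of
$\IBr(\bC_G(u),B)$. Hence $\pi$ preserves $\mathcal L(X)$, and
\eqref{eq:projection} shows that $e$ and $\pi$ agree on
$\mathcal L(X)/\pp\mathcal L(X)$. Thus
\[
w:=e\pi+(1-e)(1-\pi)
\]
is the identity on $\mathcal L(X)/\pp\mathcal L(X)$, so its determinant is a
unit. As $w$ preserves the sublattice $K(X)$, which has full rank, it is an
automorphism of $K(X)$. It commutes with $\Gamma$ and satisfies $w\pi=ew$.
Hence it maps $\pi K(X)=\OO\Irr(B)$ isomorphically onto $eK(X)=\KC(M_B)$.
\end{proof}

\section{Fixed points and Brauer characters of centralizers}\label{sec:fixed}

Let $T(G)$ be the Grothendieck group of $p$-permutation $kG$-modules with
respect to direct sums. For a $p$-subgroup $P$ of $G$ and a $p'$-element
$\phi\in\Aut_G(P)$, let $\lambda_{P,\phi}(M)$ be the value at $\phi$ of the
Brauer character of $M(P)^{\bC_G(P)}$. Both $\lambda_{P,\phi}$ and
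$g_\Sigma\circ\KC$ extend to linear forms on $\mathbb K\otimes T(G)$.

\begin{proposition}\label{prop:criterion}
Let $Y\in\mathbb K\otimes T(G)$. Suppose that $\lambda_{P,\phi}(Y)=0$ for all
$(P,\phi)$ with $PN=G$. Then $g_\Sigma(\KC(Y))=0$ for every
$\Sigma\leq\Gamma$.
\end{proposition}

\begin{proof}
Let $Q$ be a $p$-subgroup, $y\in\bN_G(Q)$ a $p'$-element and
$J:=Q\langle y\rangle$. Regard each $\xi\in\Irr(J/Q)$ as a one-dimensional
$kJ$-module. By Conlon's induction theorem (see \cite{BT} for an explicit
form), the modules $\Ind_J^G\xi$ obtained in this way span
$\mathbb K\otimes T(G)$. Put
\[
E_{Q,y}:=\sum_{\xi\in\Irr(J/Q)}\xi(y)^{-1}\,[\Ind_J^G\xi].
\]
The class function $\sum_\xi\xi(y)^{-1}\xi$ on $\langle y\rangle$ is a nonzero
multiple of the characteristic function of $y$. Using also the powers of $y$
and transitivity of induction, we see that the elements $E_{Q,y}$ span
$\mathbb K\otimes T(G)$. Call the $G$-conjugacy class of the pair $(Q,c_y|_Q)$
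the \emph{type} of $(Q,y)$.

\medskip

(a) \emph{The number $g_\Sigma(\KC(E_{Q,y}))$ depends only on the type of
$(Q,y)$, and it is zero if $QN\neq G$.}

The module $\Ind_J^G\xi$ is the $\xi(y)$-eigenspace of the automorphism
$gQ\mapsto gyQ$ of $k[G/Q]$. The graph of this map is an element of
$\SC(G/Q,G/Q)$ of $p'$-order, which acts on $K(G/Q)=\OO\Irr(Q)$ by
$\theta\mapsto\theta\circ c_y$. Let $V_\zeta$ be its $\zeta$-eigenspace. Then
$\KC(\Ind_J^G\xi)\cong V_{\xi(y)}$, and so
\[
g_\Sigma(\KC(E_{Q,y}))=\sum_\zeta\zeta^{-1}g_\Sigma(V_\zeta),
\]
which depends only on the type. If $QN\neq G$, then the members of $A$ that are
trivial on $Q$ form a nontrivial subgroup, and this subgroup acts trivially on
each $V_\zeta$. Now Lemma \ref{lem:marks}(ii) applies.

\medskip

(b) \emph{We have}
\begin{equation}\label{eq:triangular}
\lambda_{P,\phi}(E_{Q,y})=\frac1{|Q|}\,
\big|\{(\iota,j)\in\Hom_G(P,Q)\times Qy:\ \iota\phi=c_j\iota\}\big|.
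\end{equation}

The module $(\Ind_J^G\xi)(P)$ is a sum of lines indexed by the $P$-fixed cosets
$gJ$. The map $gJ\mapsto\iota=c_{g^{-1}}|_P$ identifies the $\bC_G(P)$-orbits
on these cosets with the $J$-orbits on $\Hom_G(P,Q)$. An orbit supports a line
of $\bC_G(P)$-fixed vectors if $\xi$ is trivial on $\bC_J(\iota P)$, and no
nonzero fixed vector otherwise. The automorphism $\phi$ preserves the orbit
exactly when $\iota\phi=c_j\iota$ for some $j\in J$, and it then acts on that
line by $\xi(j)$. These elements $j$ form a coset of $\bC_J(\iota P)$. Therefore
\[
\lambda_{P,\phi}(\Ind_J^G\xi)=\frac1{|J|}\sum_{\iota\in\Hom_G(P,Q)}\
\sum_{j\in J,\ \iota\phi=c_j\iota}\xi(j),
\]
and \eqref{eq:triangular} follows from the orthogonality relations of $J/Q$.

\medskip

(c) The right-hand side of \eqref{eq:triangular} depends only on the type of
$(Q,y)$. It is zero unless $P$ is conjugate to a subgroup of $Q$. If $|P|=|Q|$,
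it is nonzero exactly when $(P,\phi)$ is conjugate to $(Q,c_y|_Q)$. This is
because all $p'$-elements of the coset $\mathrm{Inn}(Q)c_y$ are conjugate under
$\mathrm{Inn}(Q)$, by the Schur--Zassenhaus theorem.

Write $Y$ as a linear combination of the $E_{Q,y}$, and let $a_t$ be the sum of
the coefficients of the terms of type $t$. Suppose that $a_t\neq0$ for some type
$t=(P,\phi)$ with $PN=G$, and choose such a type with $|P|$ maximal. Any
subgroup $Q$ containing a conjugate of $P$ satisfies $QN=G$. So
$\lambda_{P,\phi}(Y)$ is a nonzero multiple of $a_t$, contrary to the
hypothesis. Thus $a_t=0$ whenever $PN=G$, and (a) gives
$g_\Sigma(\KC(Y))=0$.
\end{proof}

We now evaluate the forms $\lambda_{P,\phi}$ on a block and on its Brauer
correspondent. Let $(D,e_D)$ be a maximal $B$-Brauer pair, with fusion system
$\FC$ and subpairs $(Q,e_Q)$. Put $H:=\bN_G(D)$. Then $(D,e_D)$ is also a
maximal Brauer pair for the block $B'$ of $H$. We denote its subpairs in $H$ by
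$(Q,e'_Q)$ and its fusion system by $\FC'$. The morphisms of $\FC'$ are the
restrictions of the elements of $\Aut_\FC(D)$.

For $Q\leq D$ and $\psi\in\Aut(Q)$, let $l(Q,\psi)$ be the number of
$\psi$-fixed members of $\IBr(e_Q)$ if $\psi\in\Aut_\FC(Q)$, and zero otherwise.
Define $l'(Q,\psi)$ in the same way from $e'_Q$ and $\FC'$.

\begin{lemma}\label{lem:formula}
For every $p$-subgroup $P$ of $G$ and every $p'$-element $\phi\in\Aut_G(P)$,
\begin{align*}
\lambda_{P,\phi}(M_B)&=\sum_{\iota\in\Hom_G(P,D)}
\frac{l(\iota P,\iota\phi\iota^{-1})}{|\Hom_\FC(\iota P,D)|},\\
\lambda_{P,\phi}(\Ind_H^GM_{B'})&=\sum_{\iota\in\Hom_G(P,D)}
\frac{l'(\iota P,\iota\phi\iota^{-1})}{|\Hom_{\FC'}(\iota P,D)|}.
\end{align*}
\end{lemma}

\begin{proof}
For $\iota=c_g\in\Hom_G(P,D)$, put $e(\iota):=g^{-1}e_{\iota P}\,g$. The pairs
$(P,e(\iota))$ are all the $B$-Brauer pairs with first entry $P$. We have
$e(\iota)=e(\iota_1)$ if and only if
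$\iota_1\iota^{-1}\in\Hom_\FC(\iota P,D)$. Moreover, $\phi$ fixes $e(\iota)$ if
and only if $\iota\phi\iota^{-1}\in\Aut_\FC(\iota P)$. The first formula now
follows from Theorem \ref{thm:lattice}(i).

By the Mackey formula,
\[
(\Ind_H^GM_{B'})(P)^{\bC_G(P)}\cong
\bigoplus_\kappa M_{B'}(\kappa P)^{\bC_H(\kappa P)},
\]
where $\kappa$ runs over representatives of the $H$-orbits on $\Hom_G(P,H)$.
The automorphism $\phi$ permutes the summands. It fixes the one indexed by
$\kappa$ exactly when $\kappa\phi\kappa^{-1}\in\Aut_H(\kappa P)$. For a fixed
summand, the first formula applied in $H$ gives those terms of the second sum
for which $\iota$ lies in the orbit of $\kappa$. For the other orbits these
terms vanish by the definition of $l'$.
\end{proof}

\section{Centralizers and weights}\label{sec:local}

We keep the notation of the previous section, and assume in addition that
\begin{equation}\label{eq:hypothesis}
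DN=G\quad\text{and}\quad R:=D\cap N\text{ is abelian}.
\end{equation}
Our aim is to show that the two sums in Lemma \ref{lem:formula} agree term by
term when $PN=G$.

\begin{lemma}\label{lem:fusion}
If $Q\leq D$ and $QR=D$, then $\Hom_\FC(Q,D)=\Hom_{\FC'}(Q,D)$.
\end{lemma}

\begin{proof}
The subgroup $R$ is abelian and strongly $\FC$-closed, so it is normal in $\FC$
by \cite[Corollary I.4.7]{AKO}. Hence every morphism in $\Hom_\FC(Q,D)$ extends
to $QR=D$.
\end{proof}

Let $T\leq D$ be $\FC$-centric. Then $k\bC_G(T)e_T$ has a unique simple module.
Its Clifford class in $\bN_G(T,e_T)$ is the \emph{K\"ulshammer--Puig class}
$\alpha_T\in H^2(\Aut_\FC(T),k^\times)$. These classes are known to be
compatible with inclusions; see \cite{KP}, \cite[Theorem 8.14.5]{Linckelmann},
and also \cite{KLLS}. We need the following case.

\begin{theorem}\label{thm:KP}
Let $T\leq D$ be $\FC$-centric, and let $\Aut_\FC(D)_T$ be its stabilizer in
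$\Aut_\FC(D)$. The restriction of $\alpha_D$ to $\Aut_\FC(D)_T$ equals the
pullback of $\alpha_T$ along $\Aut_\FC(D)_T\to\Aut_\FC(T)$.
\end{theorem}

Write $\alpha'_T$ for the classes of $B'$.

\begin{lemma}\label{lem:classes}
Let $T\leq D$ satisfy $TR=D$ and $\bC_D(T)\leq T$. Then $T$ is centric in both
$\FC$ and $\FC'$, and $\alpha_T=\alpha'_T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fusion}, the conjugates of $T$ in either system are images of
$T$ under automorphisms of $D$. So $T$ is centric. The same lemma shows that
\[
\Aut_\FC(D)_T\longrightarrow\Aut_\FC(T)=\Aut_{\FC'}(T)
\]
is surjective. As $\bC_D(T)\leq T$, its kernel is a $p$-group by Thompson's
$A\times B$ lemma. Since $k^\times$ is uniquely $p$-divisible, pullback along
this map is an isomorphism on $H^2(-,k^\times)$. We have $\alpha_D=\alpha'_D$,
because both classes are defined by the same module and the same group
$\bN_G(D,e_D)$. Now apply Theorem \ref{thm:KP} to $B$ and to $B'$.
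\end{proof}

\begin{proposition}\label{prop:local}
Let $Q\leq D$ with $QR=D$, and let $\phi\in\Aut(Q)$ have order prime to $p$.
Then $l(Q,\phi)=l'(Q,\phi)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fusion} we may assume that $\phi$ lies in
$\Aut_\FC(Q)=\Aut_{\FC'}(Q)$. Then $\phi$ is induced by some
$y\in\bN_G(D,e_D)$, and $y$ fixes both $e_Q$ and $e'_Q$. Put
\[
C:=\bC_G(Q),\qquad U:=C\langle y\rangle,\qquad
S:=\bC_D(Q),\qquad T:=QS.
\]
Then $U/C\cong\langle\phi\rangle$, and $T$ satisfies the hypotheses of Lemma
\ref{lem:classes}. Let
\[
W:=\{\omega\in\Aut_\FC(T):\ \omega(Q)=Q,\ \omega|_Q\in\langle\phi\rangle\}.
\]
We claim that the number $|\IBr(U\mid e_Q)|$ of irreducible Brauer characters of
$U$ lying over $e_Q$ is the number of simple modules of the twisted group
algebra $k_{\alpha_T}W$.

Every $\FC$-morphism defined on a subgroup containing $Q$ extends to $D$. In
particular, $Q$ is fully centralized. Hence $(S,e_T)$ is a maximal Brauer pair
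of the block $e_Q$ of $C$, with fusion system $\bC_\FC(Q)$
\cite[Theorem IV.3.19]{AKO}. A morphism of $\bC_\FC(Q)$ extends to an
$\FC$-automorphism of $D$ that is trivial on $Q$, and this automorphism
preserves $S$. So $S$ is normal in $\bC_\FC(Q)$, and it is the only centric
radical subgroup of this system. Thus the $p$-subgroup of every weight of $e_Q$
is conjugate to $S$.

The blocks of $U$ covering $e_Q$ have defect group $S$, and their idempotents
add up to $e_Q$. Let $(S_1,\psi)$ be a weight of one of them. Then $S_1\leq C$,
and $\bN_C(S_1)$ is normal of $p'$-index in $\bN_U(S_1)$. The irreducible
constituents of the restriction of $\psi$ to $\bN_C(S_1)/S_1$ therefore have
defect zero, and they lie over $\Br_{S_1}(e_Q)$. They give weights of $e_Q$, so
$S_1$ is conjugate to $S$. The blocks of $\bN_U(S)$ occurring in $\Br_S(e_Q)$
have normal defect group $S$, so their simple modules are projective for
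$\bN_U(S)/S$. By Theorem \ref{thm:weights}, we conclude that
$|\IBr(U\mid e_Q)|$ is the number of simple $k\bN_U(S)\Br_S(e_Q)$-modules.

Now $\Br_S(e_Q)$ is the sum of the $\bN_C(S)$-conjugates of the block $e_T$ of
$\bC_C(S)=\bC_G(T)$. Since $S=\bC_T(Q)$, the stabilizer of $e_T$ in $\bN_U(S)$
is the full preimage of $W$ in $\bN_G(T,e_T)$. The claim follows from Clifford
theory over the unique simple $k\bC_G(T)e_T$-module.

The same argument applies to $B'$ and $U':=\bC_H(Q)\langle y\rangle$. It gives
the same group $W$ and, by Lemma \ref{lem:classes}, the same cohomology class.
Therefore
\begin{equation}\label{eq:equal}
|\IBr(U\mid e_Q)|=|\IBr(U'\mid e'_Q)|.
\end{equation}

Let $n$ be the order of $\phi$. As $U/C$ is a cyclic $p'$-group, an orbit of
$\langle\phi\rangle$ on $\IBr(e_Q)$ with stabilizer of order $d$ lies under
exactly $d$ irreducible Brauer characters of $U$. Hence
\[
|\IBr(U\mid e_Q)|=\frac1n\sum_{a,b\in\langle\phi\rangle}
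\big|\IBr(e_Q)^{\langle a,b\rangle}\big|,
\]
and similarly for $U'$. By induction on $n$, the terms with
$\langle a,b\rangle\neq\langle\phi\rangle$ are the same for $U$ and $U'$. The
remaining terms are all equal to $l(Q,\phi)$ and $l'(Q,\phi)$, respectively. So
\eqref{eq:equal} completes the proof.
\end{proof}

\section{The number of characters at each level}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N:=\bO^p(G)$ and $H:=\bN_G(D)$.

First suppose that $DN=G$, so that \eqref{eq:hypothesis} holds. Put
\[
Y:=[M_B]-[\Ind_H^GM_{B'}]\in T(G).
\]
If $PN=G$ and $\iota\in\Hom_G(P,D)$, then $\iota(P)R=D$. So Lemma
\ref{lem:formula}, Lemma \ref{lem:fusion} and Proposition \ref{prop:local} give
$\lambda_{P,\phi}(Y)=0$ for every $p'$-element $\phi\in\Aut_G(P)$. By
Proposition \ref{prop:criterion}, Lemma \ref{lem:functor} and Theorem
\ref{thm:lattice}(ii), we obtain
\[
g_\Sigma(\OO\Irr(B))=g_\Sigma(\OO\Irr(B'))\qquad\text{for all }\Sigma\leq\Gamma.
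\]
Restriction identifies $A$ with the group of linear characters of
$H/(H\cap N)$. Thus Lemma \ref{lem:height} applies both to $(G,N,B)$ and to
$(H,H\cap N,B')$. By Lemma \ref{lem:marks}(i), the last equality reads
\[
|\Irr_0(B)^\Sigma|=|\Irr_0(B')^\Sigma|\qquad\text{for all }\Sigma\leq\Gamma.
\]
Hence $\Irr_0(B)$ and $\Irr_0(B')$ are isomorphic as $\Gamma$-sets, and in
particular as $\IC$-sets.

In general, choose a block idempotent $b$ of $N$ covered by $B$ such that $D$
is a defect group of the Fong--Reynolds correspondent $B_1$ of $B$ in the
stabilizer $G_1$ of $b$. As $G_1/N$ is a $p$-group, $b$ is the block idempotent
of $B_1$, and $G_1=DN$ (see \cite[Chapter 9]{Navarro98}). By the case already
treated, $\Irr_0(B_1)$ and $\Irr_0(B'_1)$ are isomorphic $\IC$-sets, where
$B'_1$ is the Brauer correspondent of $B_1$ in $H\cap G_1$.

Induction is a height-preserving bijection $\Irr(B_1)\to\Irr(B)$. The block
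$B'_1$ has idempotent $\Br_D(b)$. Its conjugates under a transversal of
$H\cap G_1$ in $H$ are pairwise orthogonal, because those of $b$ are. Their sum
is a nonzero central idempotent of $kH$ that lies in $B'$, so it is the block
idempotent of $B'$. Therefore induction is also a height-preserving bijection
$\Irr(B'_1)\to\Irr(B')$. Since induction commutes with $\IC$, the theorem
follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:principal}]
The Brauer correspondent of $B_0$ is the principal block of $\bN_G(P)$. Its
height zero characters are those whose kernels contain
$P'\bO_{p'}(\bN_G(P))$. By Theorem \ref{thm:main}, the $\IC$-sets $\Irr_0(B_0)$
and $\Irr(L)$ are therefore isomorphic. By Brauer's permutation lemma, the
number of characters of $L$ fixed by $\sigma_m$ is the number of classes $g^L$
that contain $g_p^mg_{p'}$.

Let $\beta\geq1$. As $p$ is odd, a character has level at most $\beta$ if and
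only if it is fixed by $\sigma_{1+p^\beta}$. The group $L$ has an abelian normal
Sylow $p$-subgroup, so it induces a $p'$-group of automorphisms on
$\langle g_p\rangle$. On the other hand, the automorphism
$g_p\mapsto g_p^{1+p^\beta}$ has $p$-power order. Hence the classes fixed by
$\sigma_{1+p^\beta}$ are those with $g_p^{p^\beta}=1$. This proves (i). It also
shows that the number of characters of level at most $1$ is the number of
classes with $g_p^p=1$.

Finally, $\IC$ is cyclic. So the number of $p$-rational characters of $L$ is
the number of classes $g^L$ that contain $g_p^mg_{p'}$ for every $m$ prime to
$p$. Parts (ii) and (iii) follow.
\end{proof}

\end{document}
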